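\documentclass[11pt]{amsart}
\usepackage{enumerate,amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\exP}{\mathrm{ex}_{\Pi}}
\newcommand{\cT}{\mathcal{T}}
\title{The range of validity of a conjecture on locally sparse multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
An $(s,q)$-graph is a multigraph with at most $q$ edges on any $s$ vertices. Day, Falgas-Ravry and Treglown conjectured that, for every $s\geq (r-1)(d+1)+2$ and the appropriate $q$, an $r$-part construction with multiplicities $a-d$, $a$ and $a+1$ has the largest product of multiplicities among large $(s,q)$-graphs. We determine, up to an absolute constant factor, the range of $s$ in which this is so. For all $r\geq2$, $d\geq1$ and $a\geq\max\{3,d+1\}$, the conjecture holds exactly if $s\leq10^{-4}(r-1)a$, and fails even asymptotically if $s\geq10^{4}(r-1)a$. For $d=1$ we prove it for all $a,r\geq 2$ and $2r\leq s\leq(2r-1)a+1$. The case $s=2r$ was known asymptotically by a theorem of Falgas-Ravry.
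\end{abstract}
\maketitle

\section{Introduction}
\subsection{Problem and results}
Let $G=(V,w)$ be a multigraph, with $w(uv)\in\mathbb{Z}_{\geq0}$ the multiplicity of the pair $uv$. Write $e(G)$ and $P(G)$ for the sum and the product of its multiplicities.

\begin{definition}
We call $G$ an \emph{$(s,q)$-graph} if $e(G[X])\leq q$ for all $s$-sets $X\subseteq V$. Let $\mathcal{F}(n,s,q)$ be the set of $(s,q)$-graphs on $[n]$, and put
\[\exP(n,s,q):=\max\{P(G):G\in\mathcal{F}(n,s,q)\},\qquad \exP(s,q):=\lim_{n\to\infty}\exP(n,s,q)^{1/\binom n2}.\]
\end{definition}

Mubayi and Terry~\cite{MT19,MT20} asked for the values of these functions. Day, Falgas-Ravry and Treglown~\cite{DFT} proposed the following answer for a large family of pairs $(s,q)$.

\begin{construction}
For $r\geq2$ and $a>d\geq0$, let $\cT_{r,d}(a,n)$ consist of the multigraphs on $[n]$ with a partition $V_0\sqcup\dots\sqcup V_{r-1}$ such that the multiplicity is $a-d$ inside $V_0$, is $a$ inside each other part, and is $a+1$ between parts. Let $\Sigma_{r,d}(a,n)$ and $\Pi_{r,d}(a,n)$ be the largest values of $e(G)$ and $P(G)$ on $\cT_{r,d}(a,n)$.
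\end{construction}

\begin{conjecture}[\cite{DFT}]\label{conj}
If $s\geq(r-1)(d+1)+2$, then $\exP(n,s,\Sigma_{r,d}(a,s))=\Pi_{r,d}(a,n)$ for all sufficiently large $n$.
\end{conjecture}

The smallest permitted $s$ is called the \emph{base case}. Falgas-Ravry~\cite{FR} proved the base case asymptotically for $d=1$, where $s=2r$. Our main result locates the values of $s$ at which the conjecture stops being true, uniformly in $r$, $d$ and $a$.

\begin{theorem}\label{thm:main}
Let $r\geq2$, $d\geq1$, $a\geq\max\{3,d+1\}$ and $s\geq(r-1)(d+1)+2$, and set $q=\Sigma_{r,d}(a,s)$.
\begin{enumerate}[(i)]
\item If $s\leq10^{-4}(r-1)a$, then for all sufficiently large $n$ we have $\exP(n,s,q)=\Pi_{r,d}(a,n)$, and every extremal multigraph belongs to $\cT_{r,d}(a,n)$.
\item If $s\geq10^{4}(r-1)a$, then $\exP(s,q)>\lim_{n\to\infty}\Pi_{r,d}(a,n)^{1/\binom n2}$.
\end{enumerate}
\end{theorem}

Notably, the order of the threshold does not depend on $d$. For $d=1$ we have a better constant and need no lower bound on $a$.

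\begin{theorem}\label{thm:one}
The conclusion of Theorem~\ref{thm:main}(i) holds for $d=1$, all $a,r\geq2$, and all $s$ with $2r\leq s\leq(2r-1)a+1$.
\end{theorem}

Thus the main theorem of~\cite{FR} holds exactly, and it extends to a range of $s$ that is best possible up to a constant factor for every $a\geq3$.

\subsection{Motivation}
Products govern the enumeration of $(s,q)$-graphs. Mubayi and Terry~\cite[Theorem 2.2]{MT19} proved that $|\mathcal{F}(n,s,q-\binom s2)|=\exP(s,q)^{\binom n2+o(n^2)}$ whenever $q>\binom s2$. Combining this with the value of $\Pi_{r,d}(a,n)$ gives the following.

\begin{corollary}
Let $x_\star=\log\frac{a+1}{a}\big/\log\frac{(a+1)^r}{(a-d)^{r-1}a}$. Under the hypotheses of Theorem~\ref{thm:main}(i) or of Theorem~\ref{thm:one},
\[\Bigl|\mathcal{F}\Bigl(n,s,\Sigma_{r,d}(a,s)-\tbinom s2\Bigr)\Bigr|=\Bigl(a^{\frac{1-x_\star}{r-1}}(a+1)^{\frac{r-2+x_\star}{r-1}}\Bigr)^{\binom n2+o(n^2)}.\]
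\end{corollary}

\subsection{Previous work}
The analogous problem for sums was solved asymptotically, for integer-weighted graphs, by F\"uredi and K\"undgen~\cite{FK}. Mubayi and Terry~\cite{MT19} proved the case $(r,d,a,s)=(2,1,2,4)$ of Conjecture~\ref{conj}. Day, Falgas-Ravry and Treglown~\cite{DFT} proved it for $d=0$, and for $(r,d)=(2,1)$ with $4\leq s\leq7$. They also showed that one can step up from $s$ to $s+1$ once $a$ is large in terms of $s$. Gu and Wang~\cite{GW} studied $(r,d,s)=(2,2,5)$ for fixed $n$.

The strongest earlier results are due to Falgas-Ravry, Mond, Sarkar and Souza~\cite{FMSS}. They proved the base case asymptotically for $a>d^2+d$, deduced the asymptotic conjecture for any fixed $r,d,s$ and sufficiently large $a$, and obtained stability results for large $a$. Theorem~\ref{thm:main} is exact, and shows that the right meaning of `sufficiently large' is $a$ of order at least $s/r$. In particular, the hypothesis that $a$ is large cannot be removed when passing from the base case to larger $s$. This answers a question in~\cite[Section 5]{FR}.

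\subsection{Proof ideas and organisation of the paper}
As in~\cite{FK,DFT,FMSS}, we try to build an $s$-set with too many edges by adding vertices greedily. Plain averaging keeps pace with $\Sigma_{r,d}$ only until $s$ has order $ra/d$, after which it falls behind. The loss arises because a vertex of $V_0$ sends edges of low multiplicity, so that its degree is larger than its product-degree alone guarantees. To reach order $ra$ we prove a dichotomy in each block of $(r-1)(d+1)+1$ steps. Either the process can get ahead by enough to pay for later losses, or it can use a vertex with nearly the same excess degree as a vertex of $V_0$.

The main tool is a \emph{stack} of cliques. Stacks play the role of the good complete multipartite graphs of~\cite{FR}, and we take from that paper the idea of averaging product-degrees over such a structure. The penalised choice in Lemma~\ref{lem:choice} is in the spirit of Ekeland's variational principle~\cite{Ek}. The passage from approximate to exact structure follows the stability method~\cite{Si,LMR}.

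Section~\ref{sec:prelim} reduces the upper bounds to a structural statement. Section~\ref{sec:stacks} introduces stacks and proves Theorem~\ref{thm:one}. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two parts of Theorem~\ref{thm:main}, and Section~\ref{sec:further} lists what remains open.

\subsection{Notation}
Throughout, $d\geq1$, $q=\Sigma_{r,d}(a,s)$, and
\[k=r-1,\qquad D=d+1,\qquad p=kD+1,\qquad \tau_0=\lceil D/4\rceil\leq D/2.\]
Thus $s\geq p+1$. We only need to consider multigraphs with positive multiplicities. The \emph{deficiency} of a pair is $U(u,v)=a+1-w(uv)\leq a$; it may be negative. A \emph{clique} is a set all of whose pairs have deficiency $0$. We write $U(S)$ for the total deficiency inside $S$, and $U(v,S)=\sum_{u\in S}U(v,u)$. Functions of one vertex are extended additively to multisets, and $+$ denotes the union of multisets. For $u\leq a$ put
\[c(u)=\frac{\log\frac{a+1}{a+1-u}}{\log\frac{a+1}{a}},\qquad g(u)=c(u)-u,\qquad C=c(D),\qquad\lambda=\frac1{k+1/C}.\]
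The \emph{cost} $c(G)$ is the sum of $c(U(u,v))$ over all pairs, and the cost of a vertex is the sum over the pairs containing it. Maximising $P(G)$ is the same as minimising $c(G)$. Finally, $\sigma_k(n)=\sum_{i=0}^{n-1}\lfloor i/k\rfloor$ is the number of non-edges of the $k$-partite Tur\'an graph on $n$ vertices, and $y^+=\max\{y,0\}$.

\section{Preliminaries: greedy extension and near-extremal multigraphs}\label{sec:prelim}
\subsection{Costs and deficiencies}
The function $c$ is increasing and strictly convex, with $c(0)=0$ and $c(1)=1$. Hence $g(u)>0$ for all integers $u\notin\{0,1\}$, and $g$ is increasing for $u\geq1$. Since $y\log(1+1/y)$ is increasing and $(y+1)\log(1+1/y)$ is decreasing,
\begin{equation}\label{eq:incr}
\frac{a+1}{a+2-i}\leq c(i)-c(i-1)\leq\frac{a}{a+1-i}\qquad(1\leq i\leq a),
\end{equation}
with strict inequalities for $i\geq2$. Summing gives
\begin{equation}\label{eq:C}
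\frac{Dd}{2a}\leq C-D<\frac{Dd}{2(a-d)}.
\end{equation}

Let $f(n)=(a+1)\binom n2-\Sigma_{r,d}(a,n)$. Then $G$ is an $(s,q)$-graph precisely when $U(S)\geq f(s)$ for all $s$-sets $S$. The number $f(n)$ is the minimum of $D\binom{n_0}2+\sum_{i=1}^k\binom{n_i}2$ subject to $\sum n_i=n$. It is therefore the sum of the $n$ smallest terms of the sequence that contains each $j\geq0$ exactly $k$ times, and once more if $D\mid j$. Consequently
\begin{equation}\label{eq:f}
f(n+1)-f(n)=\lfloor nD/p\rfloor,\qquad f(kj+m)=k\binom j2+D\binom m2\quad\text{for }(m-1)D\leq j\leq mD,\ m\geq1.
\end{equation}
Let $c_{\cT}(n)$ be the least cost in $\cT_{r,d}(a,n)$. By the Cauchy--Schwarz inequality, $c_{\cT}(n)=(\lambda+o(1))\binom n2$. Adding a vertex to the cheapest part shows that $c_{\cT}(n)\leq c_{\cT}(n-1)+\lambda n$.

\subsection{A minimum degree theorem}
We shall prove the following statement.

\begin{theorem}\label{thm:degree}
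Under the hypotheses of Theorem~\ref{thm:main}(i) or of Theorem~\ref{thm:one}, there are $\eta>0$ and $n_1$ with the following property. If $G\in\mathcal{F}(n,s,q)$, where $n\geq n_1$, has positive multiplicities and all its vertices have cost at most $(\lambda+\eta)n$, then $G$ is a submultigraph of a member of $\cT_{r,d}(a,n)$.
\end{theorem}

\begin{proof}[Deduction of Theorems~\ref{thm:main}(i) and~\ref{thm:one}]
Let $G\in\mathcal{F}(n,s,q)$ have $c(G)\leq c_{\cT}(n)$. While the current multigraph $G'$ has $n'>n_1$ vertices and a vertex of cost more than $(\lambda+\eta)n'$, delete such a vertex. Each deletion lowers $c(G')-c_{\cT}(n')$ by at least $\eta n'$. Multiplicities are at most $q$, so for large $n$ the process stops before $n'=n_1$. Theorem~\ref{thm:degree} then gives $c(G')\geq c_{\cT}(n')$. Hence no vertex was deleted, and $G$ is a member of $\cT_{r,d}(a,n)$ of least cost.
\end{proof}

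Until the end of Section~\ref{sec:upper}, we suppose that Theorem~\ref{thm:degree} fails for some fixed $r,d,a,s$. We thus have a sequence of counterexamples $G=(V,w)$ with $n\to\infty$ and all vertex costs at most $(\lambda+o(1))n$. All $o(1)$ terms are uniform over the vertices and the bounded multisets involved, and `almost all' allows an exceptional proportion $o(1)$.

It is convenient to allow repeated vertices. Set $U(v,v)=\Omega$ and $c(\Omega)=\Omega$, where the constant integer $\Omega>a$ is so large that $U(S)\geq f(s)$ for all \emph{multisets} $S$ of size $s$. Choose $\gamma=1/C-o(1)$, with $\gamma\leq1/C$, so that the uniform measure $\mu$ on $V$ of total mass $L=k+\gamma$ satisfies
\begin{equation}\label{eq:degree}
\int c(U(u,v))\,d\mu(v)\leq1\qquad\text{for every }u\in V.
\end{equation}
All integrals are with respect to $\mu$. Put $\Delta=1/\gamma-D=C-D+o(1)$, and define
\[\delta(u)=1-\int U(u,\cdot)\geq\int g(U(u,\cdot))\geq0,\qquad\vartheta(u)=\bigl(\Delta-\delta(u)/\gamma\bigr)^+\in[0,\Delta].\]
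In the extremal construction, the vertices of $V_0$ have $\vartheta=o(1)$.

\subsection{Greedy extension}
The \emph{index} of a non-empty multiset $S$ is $m=\lceil|S|/p\rceil$. Its \emph{gain} and \emph{delay} are
\[\Gamma(S)=f(|S|)-U(S),\qquad x(S)=\bigl(m\Delta-\delta(S)/\gamma\bigr)^+\leq m\Delta.\]
Multisets of size $s$ have $\Gamma\leq0$. Adding vertices without changing the index does not increase the delay. Adding vertices that include $z_1,\dots,z_i$, and raising the index by $i$, increases it by at most $\vartheta(z_1)+\dots+\vartheta(z_i)\leq i\Delta$.

We can write $|S|=kj+m+l$ with $(m-1)D\leq j\leq mD$ and $0\leq l<k$. Then $f(|S|+1)-f(|S|)=j$, and
\begin{equation}\label{eq:mean}
\int\bigl(U(\cdot,S)-j\bigr)=l+m-\delta(S)-j\gamma\leq l+\gamma\bigl(mD-j+x(S)\bigr).
\end{equation}

\begin{lemma}\label{lem:greedy}
Let $S$ have index $m$ and $x(S)\leq D$. Then $S$ can be extended to any size up to $mp+1$ while lowering the gain by at most $\lfloor x(S)-\Delta\rfloor^+$. If $|S|\geq mp-k\tau_0$ and $x(S)\leq D/2$, this can be done without lowering the gain.
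\end{lemma}
\begin{proof}
At each step add a vertex of least total deficiency to the current multiset. The right side of~\eqref{eq:mean} is less than $l+2\leq2L$, so by integrality the gain drops by at most $1$. It can drop only if this right side is at least $L$. That requires $l=k-1$ and $1\leq j-(m-1)D+1\leq x(S)-\Delta$. Both claims follow.
\end{proof}

\subsection{From approximate to exact structure}
\begin{definition}
A \emph{split} is a pair of disjoint sets $N,R\subseteq V$ such that
\begin{enumerate}[(S1)]
\item $\mu(N)=k+o(1)$ and $\mu(R)=\gamma+o(1)$;
\item $U\geq0$ on $N\times N$, and $N$ contains no clique of size $k+1$;
\item $U\geq D$ on almost all of $R\times R$, and $U\geq0$ on almost all of $R\times N$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:split}
If there is a split, then for large $n$ the multigraph $G$ is a submultigraph of a member of $\cT_{r,d}(a,n)$.
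\end{proposition}
\begin{proof}
By~\eqref{eq:degree}, $\iint c(U)\leq k+\gamma$. By Tur\'an's theorem, the pairs in $N\times N$ with $U\geq1$ have measure at least $k-o(1)$. Also $R\times R$ contributes at least $C\gamma^2-o(1)=\gamma-o(1)$. So both bounds are asymptotically tight, and all further contributions are $o(1)$. Apply the Erd\H{o}s--Simonovits stability theorem~\cite{Si}, which says that a $K_{k+1}$-free graph of edge density $1-1/k-o(1)$ differs from the $k$-partite Tur\'an graph in $o(n^2)$ pairs, to the pairs of deficiency $0$ in $N$. We obtain a partition $V_0\sqcup\dots\sqcup V_k$ of $V$, with measures $1/C,1,\dots,1$ up to $o(1)$, such that $U=T_{ij}$ on almost all of $V_i\times V_j$. Here $T=\mathrm{diag}(D,1,\dots,1)$. In particular, boundedly many random vertices, taken from subsets of the parts of linear size, have the deficiencies prescribed by $T$ with probability $1-o(1)$.

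Consider any sequence of vertices $v$, one in each $G$. Pass to a subsequence along which the distribution of $U(v,\cdot)$ on each $V_i$ converges, and let $b_i$ be the least value in the support of the limit. Put $b=b_1+\dots+b_k$. By~\eqref{eq:degree},
\begin{equation}\label{eq:row}
c(b_0)/C+c(b_1)+\dots+c(b_k)\leq1.
\end{equation}
We claim that $b+b_0/D\geq1$. Otherwise $b+b_0/D\leq1-1/D$. Start with $\{v\}$ and add vertices from the sets $\{u\in V_i:U(v,u)=b_i\}$, with mutual deficiencies given by $T$. When the set has $j$ vertices, $n_i$ of them taken from $V_i$, the options for the next vertex add deficiency $Dn_0+b_0$ or $n_i+b_i$. Their average with weights $1/D,1,\dots,1$ is at most $(jD-1)/p$. So the best option adds at most $\lfloor jD/p\rfloor$, and strictly less when $j=p$. As $s>p$, this gives an $s$-set with deficiency less than $f(s)$, a contradiction.

If $b\leq0$, then $b_0\geq D(1-b)\geq D$, so $c(b_0)/C\geq b_0/D\geq1-b$. Now~\eqref{eq:row} and strict convexity force $b_0=D$ and $b=0$. If $b\geq1$, then $D(1-b)\leq b_0\leq c(b_0)\leq C(1-b)$, which forces $b=1$ and $b_0=0$. In both cases~\eqref{eq:row} is an equality and $c(b_i)=b_i$ for $i\geq1$. Therefore $(b_0,\dots,b_k)$ is a row of $T$, and $U(v,\cdot)=b_i$ on almost all of $V_i$.

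The sequence was arbitrary, so every vertex agrees with a row of $T$ on all but $o(n)$ vertices. Repartition $V$ according to these rows. Suppose some pair $v,v'$ has smaller deficiency than $T$ prescribes. Since $s\geq p+1$, the minimum $f(s)$ is attained by part sizes that are all at least $2$. Completing $v,v'$ to these part sizes with random vertices gives an $s$-set with deficiency less than $f(s)$. Hence no such pair exists.
\end{proof}

To prove Theorem~\ref{thm:degree}, it remains to find a split.

\section{Stacks of cliques}\label{sec:stacks}
\begin{definition}
A \emph{stack} of length $t\geq0$ is a sequence $K_1,\dots,K_t$ of cliques of size $k$ such that the total deficiency between any two of them is $k$. Given a stack, we put $\xi_i(v)=1-U(v,K_i)$ and $K_I=\sum_{i\in I}K_i$.
\end{definition}

Note that $U(K_I)=k\binom{|I|}2$ and that
\begin{equation}\label{eq:xi}
\int\xi_i=L-k+\delta(K_i)\geq\gamma.
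\end{equation}

\begin{lemma}\label{lem:extend}
Let $h:V\to\mathbb{Z}_{\geq0}$, let $N=h^{-1}(0)$, and let $K_1,\dots,K_t$ be a stack in $N$. Suppose that $\kappa,\nu\geq0$ satisfy the following.
\begin{enumerate}[(i)]
\item $U(v,K)\geq-\nu h(v)$ for all $v\in V$ and all cliques $K\subseteq N$ with $|K|<k$.
\item $\sum_i\xi_i(v)^+\leq\kappa h(v)$ for all $v\in V$.
\item $(\kappa+\nu+1)\int h-t\gamma<1+\gamma$.
\end{enumerate}
Then the stack extends to a stack of length $t+1$ in $N$.
\end{lemma}
\begin{proof}
Let $K$ be a maximal clique in $N'=\{v\in N:\xi_i(v)=0\text{ for all }i\}$. If $|K|\geq k$, any $k$ of its vertices extend the stack. Otherwise consider
\[F(v)=(\kappa+\nu+1)h(v)-\sum_i\xi_i(v)+U(v,K).\]
If $h(v)\geq1$, then $F(v)\geq1$ by (i) and (ii). If $h(v)=0$, then every $-\xi_i(v)$ and every $U(v,u)$ with $u\in K$ is a non-negative integer. They are not all zero, by the maximality of $K$. So $F\geq1$ everywhere. Integrating and using~\eqref{eq:xi} gives $k+\gamma\leq(\kappa+\nu+1)\int h-t\gamma+k-1$, contrary to (iii).
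\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree} under the hypotheses of Theorem~\ref{thm:one}]
Here $D=2$ and $s\leq ap+1$. By~\eqref{eq:C}, for large $n$ we have $\Delta<1/(a-1)$, and so $C<3$ and $\gamma>1/3$. A multiset of index at most $a$ has $x<2$ and $x-\Delta<1$. By Lemma~\ref{lem:greedy}, every multiset of size at most $s$ extends to size $s$ without losing gain, and hence has $\Gamma\leq0$. We use the values $f(2)=f(k+1)=0$, $f(k+2)=1$ and $f(2k+2)=k+2$. In particular $U\geq0$, and there is no clique of size $k+2$.

Extending a single vertex gives a clique $S$ of size $k+1$. Let $h=U(\cdot,S)-1\geq0$, so that $\int h\leq1-\gamma$. For any stack in $h^{-1}(0)$, the inequality $\Gamma(S+K_i+v)\leq0$ gives $\xi_i(v)\leq h(v)$, and $U\geq 0$ gives $\xi_i(v)\leq1$.

Suppose that for no such stack does a vertex have $\xi_i=1$ for three indices $i$. Then Lemma~\ref{lem:extend} always applies with $\nu=0$ and $\kappa=\min\{t,2\}$, since (iii) follows from $\gamma>1/3$. So there are arbitrarily long stacks in $h^{-1}(0)$. But~\eqref{eq:xi} gives $t\gamma\leq2L$, a contradiction. We therefore have a vertex $z$ and a stack $K_1,K_2,K_3$ with $U(z,K_i)=0$ for each $i$.

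Let $F(v)=c(U(v,z))/C+\frac13\sum_iU(v,K_i)$. If $U(v,z)=0$, then each $U(v,K_i)\geq1$, since there is no clique of size $k+2$. If $U(v,z)=1$, then at most one $U(v,K_i)$ vanishes, since $f(2k+2)=k+2$; thus $F(v)\geq1/C+2/3>1$. It follows that $F\geq1$ everywhere, and that $F-1$ is bounded away from $0$ outside the sets
\[N=\{v:U(v,z)=0\},\qquad R=\{v:U(v,z)=2\text{ and }U(v,K_i)=0\text{ for all }i\}.\]
On the other hand, $\int F\leq\frac1C\int c(U(z,\cdot))+k\leq L+o(1)$. So $N\cup R$ contains almost all vertices, and $\int c(U(z,\cdot))=1-o(1)$, whence $\mu(R)=1/C+o(1)$. For $v,v'\in R$, the inequality $\Gamma(K_1+K_2+v+v')\leq0$ gives $U(v,v')\geq2$. Finally, $N$ contains no clique of size $k+1$. Thus $(N,R)$ is a split.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(i)}\label{sec:upper}
Now let $s\leq10^{-4}ka$, so that also $D\leq10^{-4}a$. Put $M=\lceil s/p\rceil\geq2$, $\omega=2M$ and $\varepsilon=1/100$. Since $M\leq2s/(kD)$, inequality~\eqref{eq:C} gives, for large $n$,
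\begin{equation}\label{eq:small}
M\Delta\leq D/5000.
\end{equation}
So every multiset of size at most $s$ has delay at most $D/5000$.

A multiset $S$ of index $m$ is \emph{early} if $|S|\leq\min\{s,mp-k\tau_0\}$. It is \emph{late} if $m<M$ and $|S|=mp-k\tau$ for an integer $\tau=\tau(S)$ with $0\leq\tau\leq\tau_0$. For late $S$ define the potential
\[Q(S)=\Gamma(S)-2(M-m)x(S),\]
and let $Q_m$ be its maximum over the multisets of size $mp-k\tau_0$. The following statement replaces the inequality $\Gamma\leq0$ used in Section~\ref{sec:stacks}.

\begin{proposition}\label{prop:A}
For each $m\in[M]$, every early multiset $S$ of index $m$ satisfies
\begin{equation}\tag{$A_m$}
\Gamma(S)\leq\bigl(2(M-m)+1\bigr)x(S)+o(1).
\end{equation}
\end{proposition}

We prove this by downward induction on $m$, using three lemmas. The same lemmas, with $m=1$, will then give a split. In all three we assume that
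\begin{equation}\label{eq:assume}
m<M,\qquad(A_{m+1})\text{ holds},\qquad Q_m\geq-\omega\Delta.
\end{equation}
Choose a late multiset $S$ of index $m$ that maximises $Q(S)+\varepsilon\tau(S)$, and write
\[\tau=\tau(S),\quad x=x(S),\quad\tau'=\tau+x,\quad h=U(\cdot,S)-(mD-\tau),\quad N=h^{-1}(0).\]
By~\eqref{eq:mean}, $\int h\leq\gamma\tau'$.

\begin{lemma}\label{lem:choice}
We have $Q(S)\geq Q_m$ and $D/8\leq\tau\leq D/2$. Every multiset $B$ with $1\leq|B|\leq k\tau+1$ satisfies
\begin{equation}\label{eq:soft}
h(B)+U(B)\geq\sigma_k(|B|)-\varepsilon\lceil|B|/k\rceil.
\end{equation}
\end{lemma}
\begin{proof}
By $(A_{m+1})$, every extension $S'$ of $S$ to size $mp+1$ satisfies
\begin{equation}\label{eq:next}
\Gamma(S')\leq2(M-m)x+\omega\Delta+o(1).
\end{equation}
Lemma~\ref{lem:greedy} gives such an $S'$ with $\Gamma(S')\geq\Gamma(S)$, so $Q(S)\leq\omega\Delta+o(1)$. By the choice of $S$, we have $Q(S)\geq Q_m+\varepsilon(\tau_0-\tau)$. Hence $\varepsilon(\tau_0-\tau)\leq2\omega\Delta+o(1)<\varepsilon D/8$, by~\eqref{eq:small}. This gives the first two claims.

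For $|B|\leq k\tau+1$, formula~\eqref{eq:f} gives $\Gamma(S+B)-\Gamma(S)=\sigma_k(|B|)-h(B)-U(B)$. If $|B|\leq k\tau$, use Lemma~\ref{lem:greedy} to extend $S+B$ to size $|S|+k\lceil|B|/k\rceil$ without losing gain. The result is late and has delay at most $x$, so~\eqref{eq:soft} follows from the choice of $S$. If $|B|=k\tau+1$, then~\eqref{eq:next} and $Q(S)\geq-\omega\Delta$ give $\Gamma(S+B)-\Gamma(S)\leq2\omega\Delta+o(1)\leq\varepsilon\tau$.
\end{proof}

\begin{lemma}\label{lem:long}
We have $h\geq0$, the set $N$ satisfies (S2), and $N$ contains a stack of length $5D$. For this stack let $\bar\xi$ be the average of the $\xi_i$, and let $R$ be the set of vertices with $\xi_i\geq1$ for at least two thirds of the indices $i$. Then $R\cap N=\emptyset$, $\mu(R)\leq2\gamma$, and $\bar\xi(v)\leq3h(v)/(4\tau')$ for all $v\notin R$.
\end{lemma}
\begin{proof}
Apply~\eqref{eq:soft} with $|B|\leq k+1$. The error term is less than $1$, so by integrality it can be dropped. This gives $h\geq0$, property (S2), and condition (i) of Lemma~\ref{lem:extend} with $\nu=1$.

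Take any stack in $N$, of length $t$, and let $b(v)$ be the number of indices with $\xi_i(v)\geq1$. If $b(v)\geq1$, let $I$ index the $\min\{b(v),\tau\}$ largest values $\xi_i(v)$. Applying~\eqref{eq:soft} to $K_I+v$ gives
\begin{equation}\label{eq:top}
\sum_{i\in I}\xi_i(v)\leq h(v)+\varepsilon(|I|+1)\leq h(v)+2\varepsilon\sum_{i\in I}\xi_i(v).
\end{equation}
Since $\tau'\leq1.002\,\tau$, it follows that for every $v$,
\begin{equation}\label{eq:plus}
\sum_i\xi_i(v)^+\leq\frac{\max\{b(v),\tau\}}{\tau}\cdot\frac{h(v)}{1-2\varepsilon}\leq1.023\max\{b(v),\tau\}\frac{h(v)}{\tau'}.
\end{equation}
So condition (ii) of Lemma~\ref{lem:extend} holds with $\kappa=1.023\max\{t,\tau\}/\tau'$ if $t\geq1$, and with $\kappa=0$ if $t=0$. For $t<5D$ we obtain
\[(\kappa+2)\tau'-t\leq0.115D+2x+3\tau-1<D+1,\]
because $3\tau-1\leq(3D+5)/4\leq D+1-D/8$. As $\int h\leq\gamma\tau'$ and $\gamma D<1$, condition (iii) holds too. We can therefore build a stack of length $t=5D$.

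For $v\notin R$ we have $\max\{b(v),\tau\}\leq2t/3$, and~\eqref{eq:plus} gives the bound on $\bar\xi(v)$. For $v\in R$, inequality~\eqref{eq:top} gives $h(v)\geq(1-2\varepsilon)\tau\geq\tau'/2$, and the claims about $R$ follow.
\end{proof}

For $z\in R$ define
\[\zeta(z)=\max\{1,\bar\xi(z)\},\qquad\phi(z)=h(z)-\tau'+4\omega\vartheta(z).\]
We record two consequences of the definition of $R$.
\begin{enumerate}[(a)]
\item For $z\in R$ and $j\leq D$, some set $I$ of $j$ indices has $\sum_{i\in I}\xi_i(z)\geq j\zeta(z)$.
\item For $z,v\in R$, at least $5D/3\geq\tau+D$ indices $i$ have both $U(z,K_i)\leq0$ and $U(v,K_i)\leq0$.
\end{enumerate}

The next lemma is the heart of the proof. Its hypotheses say that the errors in the structure of $R$ are controlled by $\vartheta$. The convexity of $c$ shows in turn that $\vartheta$ is controlled by these errors, with a small coefficient, so both must vanish.

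\begin{lemma}\label{lem:rigid}
Suppose that for all $z,v\in R$,
\begin{equation}\label{eq:hyp}
\phi(z)\geq\tfrac34D\bigl(\zeta(z)-1\bigr)-o(1)\qquad\text{and}\qquad U(z,v)\geq D-\phi(z)-\phi(v)-o(1).
\end{equation}
Then $\mu(R)=\gamma+o(1)$, and each of $\Phi=\int_R\phi$, $H=\int_{V\setminus R}h$ and $\Theta=\int_R\vartheta$ is $o(1)$.
\end{lemma}
\begin{proof}
Note that $\phi\geq-o(1)$ on $R$. From $\int\bar\xi\geq\gamma$, Lemma~\ref{lem:long} and~\eqref{eq:hyp}, we get
\begin{equation}\label{eq:one}
\gamma-\mu(R)\leq\frac{4\Phi}{3D}+\frac{3H}{4\tau'}+o(1).
\end{equation}
From $\int h\leq\gamma\tau'$, we get
\begin{equation}\label{eq:two}
\Phi+H-4\omega\Theta\leq\tau'\bigl(\gamma-\mu(R)\bigr).
\end{equation}
Since $D/8\leq\tau'\leq0.501D$, these imply
\begin{equation}\label{eq:three}
\Phi+H\leq16\omega\Theta+o(1),\qquad\gamma-\mu(R)\leq6(\Phi+H)/D+o(1).
\end{equation}

By~\eqref{eq:incr} and~\eqref{eq:C}, $g(D)-g(D-1)\leq d/(a-d)\leq3g(D)/D$. By convexity, $g(u)\geq g(D)\bigl(1-3(D-u)^+/D\bigr)$ for all integers $u\leq a$. As $g(D)=\Delta-o(1)$, the second part of~\eqref{eq:hyp} gives, for $z\in R$,
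\[\delta(z)\geq\int_Rg(U(z,\cdot))\geq\Delta\Bigl(\mu(R)-\frac3D\bigl(\mu(R)\phi(z)+\Phi\bigr)\Bigr)-o(1).\]
Using~\eqref{eq:three}, we deduce that
\[\vartheta(z)\leq\frac{\Delta}{\gamma D}\bigl(9\Phi+6H+3\mu(R)\phi(z)\bigr)+o(1).\]
Integrating over $R$ and using $\mu(R)\leq2\gamma$ gives $\Theta\leq24\Delta(\Phi+H)/D+o(1)$. Together with~\eqref{eq:three}, this yields
\[\Phi+H\leq\frac{768M\Delta}{D}(\Phi+H)+o(1).\]
The coefficient is less than $1/2$, by~\eqref{eq:small}. So $\Phi$, $H$ and $\Theta$ are $o(1)$, and~\eqref{eq:one} and~\eqref{eq:two} give $\mu(R)=\gamma+o(1)$.
\end{proof}

To verify~\eqref{eq:hyp}, we extend $S$ by part of the stack and a vertex $z\in R$. Let $I$ be as in (a), with $\tau\leq|I|\leq D$. Then $S+K_I+z$ has index $m+1$ and delay at most $x+\vartheta(z)$, and~\eqref{eq:f} gives
\[\Gamma(S+K_I+z)-\Gamma(S)=\tau-h(z)+\sum_{i\in I}\bigl(\xi_i(z)-1\bigr).\]
If this multiset is early, then $(A_{m+1})$ yields
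\begin{equation}\label{eq:single}
h(z)-\tau'+\omega\vartheta(z)\geq Q(S)+|I|\bigl(\zeta(z)-1\bigr)-o(1).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
For $m=M$, extend an early multiset of delay $x_0$ to size $s$ by Lemma~\ref{lem:greedy}, losing at most $x_0$. For $m=M-1$, first extend it to size $mp+1$, losing at most $x_0$. The delay is then at most $x_0+\Delta$, so extending to size $s$ loses at most $x_0$ again. This proves $(A_M)$ and $(A_{M-1})$.

Now let $m\leq M-2$, and assume $(A_{m+1})$ and $(A_{m+2})$. An early multiset of index $m$ extends to size $mp-k\tau_0$ with loss at most its delay. So it suffices to show that $Q_m\leq o(1)$. We may restrict to those $n$ for which $Q_m\geq0$. Then~\eqref{eq:assume} holds, and $Q(S)\geq Q_m\geq0$.

Take $|I|=D-\tau_0+\tau\geq3D/4$. Then $S+K_I+z$ has size $(m+1)p-k\tau_0<s$, so it is early. By~\eqref{eq:single},
\begin{equation}\label{eq:phi}
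\phi(z)\geq Q_m+\tfrac34D\bigl(\zeta(z)-1\bigr)-o(1)\qquad(z\in R).
\end{equation}
Next, for $z,v\in R$, take a set $I$ of $\tau+D$ indices as in (b). The multiset $S'=S+K_I+z+v$ has size $(m+1)p+1\leq s$. It is early, has index $m+2$, and has delay at most $x+\vartheta(z)+\vartheta(v)$. By~\eqref{eq:f},
\[\Gamma(S')-\Gamma(S)\geq2\tau+D-h(z)-h(v)-U(z,v).\]
By $(A_{m+2})$ and $Q(S)\geq0$, the left side is at most $-3x+\omega\vartheta(z)+\omega\vartheta(v)+o(1)$. Hence $U(z,v)\geq D-\phi(z)-\phi(v)-o(1)$. Lemma~\ref{lem:rigid} now gives $\int_R\phi=o(1)$ and $\mu(R)=\gamma+o(1)$. So $Q_m=o(1)$, by~\eqref{eq:phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree} under the hypotheses of Theorem~\ref{thm:main}(i)]
Take $m=1$. Every singleton $\{z\}$ has gain $0$ and delay $\vartheta(z)\leq\Delta$, so by Lemma~\ref{lem:greedy} it extends to size $p-k\tau_0$ without losing gain. Hence $Q_1\geq-\omega\vartheta(z)$ for \emph{every} $z$. In particular~\eqref{eq:assume} holds, and we obtain $S$, $N$, $R$ and a stack as above.

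Let $z,v\in R$. With $|I|=\tau$, the multiset $S+K_I+z$ has size $p+1$ and is early. So~\eqref{eq:single} and $Q(S)\geq Q_1$ give
\[\phi(z)\geq2\omega\vartheta(z)-o(1).\]
The other two inequalities come from multisets that do not use $S$. First take $I$ as in (a), with $|I|=D-\tau_0\geq D/2$. Then $(A_1)$, applied to $K_I+z$, gives
\[\tfrac12D\bigl(\zeta(z)-1\bigr)\leq\Gamma(K_I+z)\leq\omega\vartheta(z)+o(1).\]
Next take $I$ as in (b), with $|I|=D$. Then $(A_2)$, applied to $K_I+z+v$, gives
\[D-U(z,v)\leq\Gamma(K_I+z+v)\leq\omega\vartheta(z)+\omega\vartheta(v)+o(1).\]
These three inequalities imply~\eqref{eq:hyp}, so Lemma~\ref{lem:rigid} applies.

Since $H=o(1)$ and $h\geq1$ outside $N$, property (S1) holds. Property (S2) is part of Lemma~\ref{lem:long}. Since $\Theta=o(1)$, the last display and integrality give $U\geq D$ on almost all of $R\times R$. Finally, $(A_1)$ applied to a pair $\{z,u\}$ gives $-U(z,u)\leq\omega\vartheta(z)+o(1)$. Thus $U(z,\cdot)\geq0$ for almost all $z\in R$. So $(N,R)$ is a split, and Proposition~\ref{prop:split} completes the proof.
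\end{proof}

\section{Proof of Theorem~\ref{thm:main}(ii)}\label{sec:lower}
We replace $V_0\cup V_1$ by a set $Y$ on which the mean deficiency is slightly larger but the deficiencies vary less. The first feature gives the $(s,q)$-property for large $s$, and the second lowers the cost.

\begin{construction}
Put $t=1000a$. Write $d=4b+2e_2+e_1$ with $e_1,e_2\in\{0,1\}$, and put $\nu=b+e_1+e_2\leq(d+5)/4$. Each vertex of $Y$ has five labels $(\alpha,\ell_1,\ell_2,\ell_3,\ell_4)$, occurring in asymptotically the following independent proportions. The label $\alpha$ is $0$, $1$ or $2$ with probabilities $\frac2{d+2}$, $\frac d{2(d+2)}$ and $\frac d{2(d+2)}$. The labels $\ell_1,\ell_2,\ell_3,\ell_4$ are uniform on $[2],[2],[4],[t]$ respectively. For two vertices of $Y$, using brackets for indicators, set
\[W=\begin{cases}1&\text{if }\alpha=\alpha'\neq0,\\ b+e_2[\ell_2=\ell_2']+e_1[\ell_3=\ell_3']&\text{if }\alpha=\alpha'=0,\\0&\text{if }\alpha\neq\alpha',\end{cases}\]
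and let $U_0=W+[\ell_1=\ell_1']$ and $U=U_0+[\ell_4=\ell_4']$. Add $k-1$ further parts with deficiency $1$ inside each. All pairs between different parts, including $Y$, have deficiency $0$.
\end{construction}

Since $a\geq\max\{3,D\}$, we have $U_0\leq\nu+1\leq\min\{D,3a/4\}$. So $U\leq a$, and all multiplicities $a+1-U$ are positive.

\begin{lemma}
If $s\geq10^4ka$, then this multigraph is an $(s,q)$-graph.
\end{lemma}
\begin{proof}
Let $X$ be an $s$-set, with $y$ vertices in $Y$, of which $y_i$ have $\alpha=i$. A label with $j$ possible values agrees on at least $y^2/(2j)-y/2$ pairs among $y$ vertices. Using this and the Cauchy--Schwarz inequality, we get for $y\geq1$ that
\[W(X\cap Y)\geq\frac12\Bigl(y_1^2+y_2^2+\frac d4\bigl((y_0-1)^+\bigr)^2\Bigr)-y\geq\frac{d}{2(d+2)}\cdot\frac{(y-1)^2}{2}-y.\]
Adding the contributions of $\ell_1$ and $\ell_4$ gives
\[U(X\cap Y)\geq\Bigl(\frac D{D+1}+\frac1t\Bigr)\frac{y^2}2-\frac52y.\]
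If $y\geq5t$, this is at least $\frac D{D+1}\binom y2$. By~\eqref{eq:f} with $k=1$, it is then at least the minimum deficiency in $\cT_{2,d}(a,y)$. Hence $U(X)\geq f(s)$.

If $y<5t$, then $k\geq2$. Since $s-10t\geq10t(k-1)$,
\[U(X)\geq\sigma_{k-1}(s-5t)\geq\sigma_{k-1}(s-10t)+5t\cdot10t\geq\sigma_{k-1}(s-10t)+\binom{10t}2\geq f(s).\qedhere\]
\end{proof}

\begin{lemma}
For two independent random labellings, $\lambda_Y:=\mathbb{E}\,c(U)<C/(C+1)$.
\end{lemma}
\begin{proof}
Put $\rho=(1-D/C)/d$ and $E=d(d+1)/(d+2)^2$. The lower bound in~\eqref{eq:incr} and the inequality between the arithmetic and harmonic means give $C\geq D(2a+2)/(2a+2-d)$. So $\rho\geq1/(2a+2)\geq3/(8a)$. Also
\[\frac C{C+1}-\frac D{D+1}=\frac{1/D-1/C}{(1+1/C)(1+1/D)}\geq E\rho,\qquad\mathbb{E}\,U_0=\frac12+\frac d{2(d+2)}=\frac D{D+1}.\]

The function $u/c(u)$ is concave, because $z/(-\log(1-z))=\int_0^1(1-z)^y\,dy$. Thus $u/c(u)\geq1-(u-1)\rho$ for $1\leq u\leq D$, which means that $g(u)\leq u(u-1)\rho/(1-(u-1)\rho)$.

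The event $\alpha=\alpha'\neq0$ contributes $d^2/(2(d+2)^2)$ to $\mathbb{E}\,U_0(U_0-1)$, and on it $U_0\leq2$. The event $\alpha=\alpha'=0$ has probability $4/(d+2)^2$. On it $U_0\leq\nu+1$, and the conditional mean of $U_0(U_0-1)$ equals that of $W^2$, namely $(d^2+4e_2+3e_1)/16$. Elsewhere $U_0\leq1$. Therefore $\mathbb{E}\,g(U_0)\leq\Psi E\rho$, where
\[\Psi=\frac1{d(d+1)}\Bigl(\frac{d^2}{2(1-\rho)}+\frac{d^2+4e_2+3e_1}{4(1-\nu\rho)}\Bigr).\]
For $d\geq7$, the bound $\rho<1/d$ gives
\[\Psi\leq\frac{d^2}{2(d^2-1)}+\frac{d^2+7}{(d+1)(3d-5)}<0.95,\]
as both terms decrease with $d$. For $d\leq6$ we use the upper bound in~\eqref{eq:incr}. It gives $C\leq5/2$ when $d=1$, since $a\geq3$, and $C\leq D\sum_{i=1}^D1/i$ in general. This yields the following upper bounds.
\[\begin{array}{c|cccccc}d&1&2&3&4&5&6\\\hline\rho&1/5&1/4&13/75&1/6&1/6&1/6\\\Psi&15/16&0.89&0.97&0.72&0.85&0.88\end{array}\]
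Now $E=2/9$ for $d=1$ and $E\geq3/8$ otherwise, so $(1-\Psi)E\geq0.011$ in every case. Hence
\[\frac C{C+1}-\mathbb{E}\,c(U_0)\geq0.011\cdot\frac3{8a}>\frac4t.\]
Finally, $c(U_0+1)-c(U_0)\leq a/(a-U_0)\leq4$ by~\eqref{eq:incr}. So $\mathbb{E}\,c(U)\leq\mathbb{E}\,c(U_0)+4/t$.
\end{proof}

Give $Y$ and the other $k-1$ parts sizes proportional to $1/\lambda_Y,1,\dots,1$. The resulting $(s,q)$-graph has cost $\bigl((k-1+1/\lambda_Y)^{-1}+o(1)\bigr)\binom n2$. Since $1/\lambda_Y>1+1/C$, the coefficient is strictly less than $\lambda$. This proves Theorem~\ref{thm:main}(ii).\qed

\section{Further questions}\label{sec:further}
\textbf{The constant.} We have not tried to optimise the constants in Theorem~\ref{thm:main}, and we have not determined the sharp one. For fixed $r$ and $d$, let $s^*(a)$ be the least $s$ at which Conjecture~\ref{conj} fails. Does $s^*(a)/((r-1)a)$ converge as $a\to\infty$, and to what? We also do not know whether the conjecture fails for every $s\geq s^*(a)$.

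\textbf{Small multiplicities.} Theorem~\ref{thm:main}(i) includes the base case once $a\geq2\cdot10^4(d+1)$. This is linear in $d$, but for small $d$ it is more restrictive than the condition $a>d^2+d$ in the asymptotic result of~\cite{FMSS}. Our construction needs $a\geq3$, and we do not know whether the conjecture holds for all $s$ when $(r,d,a)=(2,1,2)$.

\textbf{Beyond the threshold.} We do not claim that the construction of Section~\ref{sec:lower} is extremal. It would be interesting to find the extremal multigraphs when $s$ is a large constant multiple of $ra$.

\begin{thebibliography}{99}
\bibitem{DFT} A.~N. Day, V.~Falgas-Ravry and A.~Treglown, Extremal problems for multigraphs, \emph{J. Combin. Theory Ser. B} 154 (2022), 1--48.
\bibitem{Ek} I.~Ekeland, On the variational principle, \emph{J. Math. Anal. Appl.} 47 (1974), 324--353.
\bibitem{FR} V.~Falgas-Ravry, On an extremal problem for locally sparse multigraphs, \emph{European J. Combin.} (2024); arXiv:2101.03056.
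\bibitem{FMSS} V.~Falgas-Ravry, A.~Mond, R.~Sarkar and V.~Souza, On problems in extremal multigraph theory, arXiv:2505.14281.
\bibitem{FK} Z.~F\"uredi and A.~K\"undgen, Tur\'an problems for integer-weighted graphs, \emph{J. Graph Theory} 40 (2002), 195--225.
\bibitem{GW} R.~Gu and S.~Wang, On extremal problems on multigraphs, arXiv:2301.10430.
\bibitem{LMR} X.~Liu, D.~Mubayi and C.~Reiher, A unified approach to hypergraph stability, \emph{J. Combin. Theory Ser. B} 158 (2023), 36--62.
\bibitem{MT19} D.~Mubayi and C.~Terry, An extremal graph problem with a transcendental solution, \emph{Combin. Probab. Comput.} 28 (2019), 303--324.
\bibitem{MT20} D.~Mubayi and C.~Terry, Extremal theory of locally sparse multigraphs, \emph{SIAM J. Discrete Math.} 34 (2020), 1922--1943.
\bibitem{Si} M.~Simonovits, A method for solving extremal problems in graph theory, stability problems, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 279--319.
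\end{thebibliography}
\end{document}
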